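\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\title[Hyperbolic knots are not generic: a short proof]{A short proof that\\ hyperbolic knots are not generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\partial}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\begin{abstract}
Malyutin proved that the conjectured predominance of hyperbolic knots among prime knots is incompatible with the additivity of the crossing number and with four related conjectures. Belousov and Malyutin later disproved the predominance outright. We give a short proof of both results. Two strands of a hyperbolic knot are tied into a trefoil. Linking numbers show that the new knot is prime, and the old knot is recovered from the group of the new one by making $u$ and $v$ commute whenever $u^2=v^3$.
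\end{abstract}

\maketitle

\section{Introduction}

By Thurston's trichotomy, a nontrivial knot is a torus knot, a satellite knot, or a hyperbolic knot. The third class dominates the tables: only $32$ of the prime knots with at most $16$ crossings, of which there are about $1.7$ million, lie outside it~\cite{HTW98}. Write $\crn(K)$ for the crossing number of~$K$, and let $P_n$, $H_n$, and $S_n$ be the numbers of prime, hyperbolic, and prime satellite knots with $\crn(K)\le n$. The following prediction appears in \cite[p.\,119]{Ad94}.

\begin{conj}\label{c:hyp}
The ratio $H_n/P_n$ tends to $1$ as $n\to\infty$.
\end{conj}

Malyutin~\cite{Mal16} set it against five statements about crossing numbers. In the last two, a prime knot $P$ is called \emph{$\frac23$-regular} if every knot having $P$ as a factor has crossing number at least $\frac23\crn(P)$.

\begin{conj}\label{c:add}
All knots $K_1$, $K_2$ satisfy $\crn(K_1\sharp K_2)=\crn(K_1)+\crn(K_2)$.
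\end{conj}

\begin{conj}\label{c:sat}
If $C$ is a companion of a satellite knot $K$, then $\crn(K)>\crn(C)$ (in the weak form, $\crn(K)\ge\crn(C)$).
\end{conj}

\begin{conj}\label{c:com}
If $P$ is a factor of a composite knot $K$, then $\crn(K)>\crn(P)$ (in the weak form, $\crn(K)\ge\crn(P)$).
\end{conj}

\begin{conj}\label{c:reg}
No prime knot fails to be $\frac23$-regular.
\end{conj}

\begin{conj}\label{c:weak}
For some $\varepsilon>0$ and all large $n$, there are at least $\varepsilon H_n$ hyperbolic $\frac23$-regular knots with at most $n$ crossings.
\end{conj}

Our aim is a simpler proof of the main theorem of that paper.

\begin{thm}[Malyutin \cite{Mal16}]\label{T1}
None of Conjectures \ref{c:add}--\ref{c:weak} can hold together with Conjecture~\ref{c:hyp}.
\end{thm}

The argument never calls on Conjectures \ref{c:add}--\ref{c:weak}. It gives the following stronger statement, of which Theorem~\ref{T1} is an immediate consequence.

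\begin{thm}[Belousov and Malyutin \cite{BM19}]\label{T2}
Conjecture~\ref{c:hyp} is false.
\end{thm}

Section~\ref{sec:rems} compares our proof with the earlier ones. Section~\ref{sec:idea} describes the construction and derives both theorems from a proposition in three parts. These parts are proved in Sections~\ref{sec:i}--\ref{sec:iii}.

We work in the PL category and count knots up to homeomorphism of pairs $(S^3,K)$. Beyond elementary knot theory, we use the following published results.

\begin{itemize}
\item[(A)] There is a constant $B>1$ with $P_n\le B^n$ for all $n$ (Welsh~\cite{Wel92}).
\item[(B)] Two knots are equivalent if some isomorphism of their groups sends a meridian--longitude pair $(\mu_1,\lambda_1)$ to $(\mu_2^{\pm1},\lambda_2^{\pm1})$, where $(\mu_2,\lambda_2)$ is a meridian--longitude pair of the second knot (Waldhausen~\cite{Wal68}; see \cite[Theorem~3.15]{BZ03}).
\item[(C)] A hyperbolic knot is prime and is not a satellite, and its group is a non-cyclic torsion-free subgroup of $\mathrm{PSL}_2(\mathbb C)$ (see, e.\,g., \cite{Pur20}).
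\end{itemize}

\section{Remarks}
\label{sec:rems}

\subsection*{Earlier proofs}
The strategy is due to Malyutin~\cite{Mal16}: knot two neighbouring strands of a minimal diagram, so as to inject many hyperbolic knots into the prime satellites at a bounded cost in crossings, and then apply~(A). The work lies in showing that the satellites are distinct and that they are prime.

In~\cite{Mal16}, distinctness is proved by isotoping two companion tori off each other, using the absence of essential annuli in a hyperbolic knot exterior, and then re-embedding with the help of a proposition from~\cite{Bud06}. The version for links~\cite{Mal19}, which allows any prime companion, adds a case analysis of Seifert pieces of the JSJ decomposition. Primeness rests on Lickorish's theorem on sums of prime tangles~\cite{Lic81}, with a separate surgery argument for $2$-bridge knots. This requires a locally unknotted tangle in the diagram, which is extracted from $\frac23$-regularity by a covering lemma.

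Belousov and Malyutin~\cite{BM19} found such a tangle in every diagram of a prime knot by means of the Wirtinger presentation. Theirs is the simplest proof of Theorems~\ref{T1} and~\ref{T2} known to us. It relies on~\cite{Mal16} for the distinctness of the satellites and for the passage from the tangle to primeness.

\subsection*{What is borrowed}
We keep the strategy and the counting step of~\cite{Mal16}. The trefoil companion and its cost of $18$ crossings occur in~\cite{Mal19}. From~\cite{BM19} we take the Wirtinger argument of Section~\ref{sec:iii}, as well as the observation, used at the end of Section~\ref{sec:i}, that a local knot in a prime knot would make a certain loop contractible. Innermost disk arguments for primeness are standard; compare \cite[Section~4]{Mal19}. The epimorphism from the group of a satellite to the group of its pattern is also well known; see \cite[Proposition~3.4]{SW06}.

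\subsection*{What is different}
The main simplification is that, for a trefoil companion and a hyperbolic pattern knot, the kernel of this epimorphism can be defined from the group of the satellite alone. We have not seen this observation elsewhere. It proves distinctness without comparing any two tori.

It also frees us from the winding number $2$ used in~\cite{Mal16}. With winding number $0$, the loop from~\cite{BM19} is itself the meridian of the companion torus, and primeness follows directly. Tangle theory, branched covers, and JSJ theory all drop out.

\section{The idea of the proof of Theorem~\ref{T1}}
\label{sec:idea}

\subsection*{Definition. $\tau$-Knots}
Let $K$ be a knot, and let $c\subset S^3\sm K$ be a circle, unknotted in $S^3$, such that
\begin{equation}\label{eq:c}
\lk(c,K)=0\quad\text{and}\quad c\text{ is not contractible in }S^3\sm K.
\end{equation}
Take a closed tubular neighbourhood $N$ of $c$ that misses~$K$. Then $V=S^3\sm\inr N$ is an unknotted solid torus containing~$K$. Let $\psi$ be a homeomorphism from $V$ onto a tubular neighbourhood $W$ of a trefoil, and suppose that $\psi$ preserves longitudes. (A \emph{longitude} of a solid torus in $S^3$ is an essential simple closed curve on its boundary that is null-homologous in its exterior.) We call $K'=\psi(K)$ a \emph{$\tau$-knot over}~$K$.

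Throughout, $M=S^3\sm\inr W$ is the trefoil exterior. We identify $V\sm K$ with $W\sm K'$ by $\psi$ and write $T=\dd V=\dd W$, so that
\begin{equation}\label{eq:split}
S^3\sm K=(V\sm K)\cup_T N,\qquad S^3\sm K'=(V\sm K)\cup_T M.
\end{equation}
Let $m,\ell\subset T$ be a meridian and a longitude of~$V$. The curve $m$ is parallel to $c$ in~$N$. In both $H_1(N)\cong\Z$ and $H_1(M)\cong\Z$, the class of $m$ is a generator and the class of $\ell$ is zero.

\begin{prop}\label{P}
{\rm(i)} A $\tau$-knot over a hyperbolic knot is a prime satellite knot.

{\rm(ii)} No knot is a $\tau$-knot over two different hyperbolic knots.

{\rm(iii)} Over every hyperbolic knot $K$ there is a $\tau$-knot $K'$ such that $\crn(K')\le\crn(K)+18$.
\end{prop}

\begin{proof}[Proposition~{\rm\ref{P}} implies Theorems~{\rm\ref{T1}} and~{\rm\ref{T2}}]
The proposition and (C) give
\[
H_n\le S_{n+18}\le P_{n+18}-H_{n+18}.
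\]
Suppose that $H_n/P_n\to1$. Then $H_n/P_{n+18}\to0$, and hence $P_n/P_{n+18}\to0$. So there is $n_0\ge3$ such that $P_{n+18}\ge(2B)^{18}P_n$ for all $n\ge n_0$, where $B$ is the constant from~(A). It follows that
\[
(2B)^{18k}\le P_{n_0+18k}\le B^{n_0+18k}
\]
for every $k\ge1$, which is impossible. This proves Theorem~\ref{T2}, and with it Theorem~\ref{T1}.
\end{proof}

\section{Proof of assertion $\rm(i)$ of Proposition~\ref{P}}
\label{sec:i}

Let $K'$ be a $\tau$-knot over a hyperbolic knot~$K$. Counting intersections with a meridian disk of $V$, we get $\lk(m,K')=\pm\lk(c,K)=0$. Since $m$ generates $H_1(M)$,
\begin{equation}\label{eq:lk}
\text{every closed curve on $T$ has linking number $0$ with $K'$.}
\end{equation}

The torus $T$ is incompressible in $S^3\sm K'$. Indeed, it is incompressible in $M$ because the trefoil is knotted. A compressing disk in $V\sm K$ would be a meridian disk of~$V$, so $m$, and hence $c$, would be contractible in $S^3\sm K$, contrary to~\eqref{eq:c}. By~\eqref{eq:lk}, $T$ is not parallel to the boundary of a tubular neighbourhood of~$K'$. Thus $K'$ is a satellite knot; in particular, it is nontrivial.

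Now let $\Sigma$ be a sphere meeting $K'$ transversely in two points. We must show that one of the two balls bounded by $\Sigma$ meets $K'$ in an unknotted arc. After an ambient isotopy fixing $K'$, we may assume that $\Sigma$ meets $T$ transversely in as few circles as possible.

There are then no such circles. A circle on $\Sigma$ that separates the two points of $\Sigma\cap K'$ has linking number $\pm1$ with $K'$. So, by~\eqref{eq:lk}, each circle of $\Sigma\cap T$ bounds a disk in $\Sigma\sm K'$. If $\delta$ is an innermost such disk, then $\dd\delta$ bounds a disk $\delta'\subset T$, by incompressibility. The sphere $\delta\cup\delta'$ bounds a ball that misses $K'$, and this ball cannot contain the rest of the incompressible torus~$T$. Pushing $\delta'$ across the ball reduces the number of circles, a contradiction.

Hence $\Sigma$ lies in $W$, and the ball $A$ bounded by $\Sigma$ on the side away from $M$ lies in $W$ too. Suppose that the arc $A\cap K'$ is knotted in~$A$. Then $\psi^{-1}(A)\subset V$ is a ball meeting $K$ in a knotted arc. As $K$ is prime, the complementary ball $A_1$ meets $K$ in an unknotted arc, so $\pi_1(A_1\sm K)$ is infinite cyclic and is generated by a meridian of~$K$. But $c\subset N\subset A_1$ and $\lk(c,K)=0$. Therefore $c$ is contractible in $A_1\sm K$, contrary to~\eqref{eq:c}. So $A\cap K'$ is unknotted, and $K'$ is prime.\qed

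\section{Proof of assertion $\rm(ii)$ of Proposition~\ref{P}}
\label{sec:ii}

\begin{lem}\label{L}
If elements $u$, $v$ of a hyperbolic knot group satisfy $u^2=v^3$, then they commute.
\end{lem}

\begin{proof}
By (C), the group is a torsion-free group of M\"obius transformations. Put $w=u^2=v^3$. If $w=1$, then $u=v=1$. Otherwise $u$ and $v$ have infinite order, so each has the same fixed points on the Riemann sphere as its power~$w$. After a conjugation, they are both of the form $z\mapsto z+t$ or both of the form $z\mapsto tz$. Hence they commute.
\end{proof}

For a group $\Gamma$, let $R(\Gamma)$ be the normal subgroup generated by all commutators $[u,v]$ with $u,v\in\Gamma$ and $u^2=v^3$.

Let $K'$ be a $\tau$-knot over a hyperbolic knot $K$, and let $G'$ and $G$ be the groups of these knots. We have
\[
\pi_1(M)=\langle x,y\mid x^2=y^3\rangle .
\]
Adding the relation $[x,y]=1$ turns this group into $H_1(M)$, which we identify with $\pi_1(N)$ by matching the generators~$m$. Since $\ell$ vanishes in both, the identification respects the maps from $\pi_1(T)$. Van Kampen's theorem, applied to~\eqref{eq:split}, therefore yields an epimorphism
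\[
\varphi\colon G'\to G
\]
whose kernel is the normal closure of $[x,y]$. On loops in $V\sm K$ it is induced by the identity. So it sends a meridian--longitude pair of $K'$ to one of~$K$. (For the longitude, note that $\varphi$ sends null-homologous loops to null-homologous loops.)

Since $x^2=y^3$, we have $\ker\varphi\subset R(G')$. Conversely, if $u^2=v^3$ in $G'$, then $\varphi(u)$ and $\varphi(v)$ commute by Lemma~\ref{L}, so $R(G')\subset\ker\varphi$. Thus
\[
G\cong G'/R(G'),
\]
and a meridian--longitude pair of $K$ is the image in this quotient of a meridian--longitude pair of~$K'$. This description involves only $K'$. By~(B), the knot $K'$ determines~$K$.\qed

\section{Proof of assertion $\rm(iii)$ of Proposition~\ref{P}}
\label{sec:iii}

Orient a minimal diagram of the hyperbolic knot~$K$. The knot group is not cyclic, so its Wirtinger generators are not all equal. Hence, at some crossing, the generators $b$ and $b'$ of the incoming and outgoing under-arcs are different. Let $a$ be the generator of the over-arc there. As $b'=a^{\pm1}ba^{\mp1}$, we have $a\ne b$.

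Let $c$ be a small circle around the incoming under-strand and the outgoing over-strand, placed next to the crossing as in Fig.~\ref{fig}. The two strands pass through $c$ in opposite directions. So $\lk(c,K)=0$, and $c$ represents $ab^{-1}\ne1$ up to conjugation and inversion. Thus $c$ satisfies~\eqref{eq:c}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[strand/.style={line width=1.2pt},gap/.style={white,line width=5pt}]
\draw (1.7,-0.8) arc (-90:90:0.25 and 0.8);
\draw[gap] (1.5,0.4)--(2.4,0.4) (1.5,-0.4)--(2.4,-0.4);
\draw[strand,-stealth] (2.8,-0.4)--(0.9,-0.4) .. controls (0.3,-0.4) and (0.3,0.4) .. (-0.3,0.4)--(-0.7,0.4);
\draw[gap] (-0.3,-0.4) .. controls (0.3,-0.4) and (0.3,0.4) .. (0.9,0.4);
\draw[strand,-stealth] (-0.7,-0.4)--(-0.3,-0.4) .. controls (0.3,-0.4) and (0.3,0.4) .. (0.9,0.4)--(2.8,0.4);
\draw[gap] (1.7,0.8) arc (90:270:0.25 and 0.8);
\draw (1.7,0.8) arc (90:270:0.25 and 0.8);
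\node at (1.7,1.02) {$c$};
\node at (2.45,0.65) {$a$};
\node at (2.45,-0.68) {$b$};
\node at (-0.3,0.7) {$b'$};
\draw[->] (3.3,0)--(4.1,0);
\begin{scope}[xshift=5.2cm]
\draw[strand,-stealth] (5.1,-0.4)--(0.9,-0.4) .. controls (0.3,-0.4) and (0.3,0.4) .. (-0.3,0.4)--(-0.7,0.4);
\draw[gap] (-0.3,-0.4) .. controls (0.3,-0.4) and (0.3,0.4) .. (0.9,0.4);
\draw[strand,-stealth] (-0.7,-0.4)--(-0.3,-0.4) .. controls (0.3,-0.4) and (0.3,0.4) .. (0.9,0.4)--(5.1,0.4);
\draw[fill=white] (1.1,-0.65) rectangle (2.6,0.65);
\draw[fill=white] (3.0,-0.65) rectangle (4.6,0.65);
\node[align=center,font=\small] at (1.85,0) {3 full\\twists};
\node[align=center,font=\small] at (3.8,0) {doubled\\trefoil};
\end{scope}
\end{tikzpicture}
\caption{The circle $c$ and the passage from $K$ to $K'$}\label{fig}
\end{figure}

Choose a small solid cylinder $Q$ that meets $K$ only in two parallel segments of these strands, and a thinner coaxial cylinder $U$ of the same length containing the segments, so that the closure $N$ of $Q\sm U$ is a tubular neighbourhood of~$c$. Then $V=(S^3\sm\inr Q)\cup U$. Let $\psi$ be the identity outside $Q$, and let it re-embed $U$ in $Q$, with its end disks fixed, as a tube following the three-crossing diagram of a trefoil arc. Then $\psi(V)$ is a tubular neighbourhood of a trefoil.

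Two parallel strands running along this diagram create $4\cdot3=12$ crossings. The diagram has writhe $\pm3$, so $\psi$ preserves longitudes once we give the tube three compensating full twists. These create $6$ more crossings. The knot $K'=\psi(K)$ is then a $\tau$-knot over $K$ with a diagram of $\crn(K)+18$ crossings.\qed

\end{document}
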